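\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\Fr}{\mathcal P}
\newcommand{\Ze}{\mathcal Z}
\newcommand{\Om}{\boldsymbol\Omega}
\newcommand{\Mt}{\widetilde M}
\newcommand{\g}{\mathfrak g}
\newcommand{\ab}{\mathfrak a}
\newcommand{\h}{\mathfrak h}
\newcommand{\vv}{\mathfrak v}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\flip}{\mathsf p}
\newcommand{\ot}{\otimes}
\newcommand{\Lie}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\Ad}{Ad}

\title{Noncommutative Deformations to All Orders}
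\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58B34; Secondary 53D55, 46L87}

\begin{document}
\begin{abstract}
Hawkins showed that when the differential forms, metric and integral of a compact Riemannian manifold are deformed noncommutatively, the Poisson bivector is locally built from commuting Killing vectors. That is a statement about the first order in the deformation parameter. Here I classify the deformations themselves. Every formal deformation of these three structures is isomorphic, to all orders, to a Connes--Landi twist of a formal family of ordinary metrics, along commuting Killing vectors of the universal cover. No symmetry, connection or braiding is assumed. In the course of the proof I show that every such deformation has a unique Levi-Civita connection, whose braiding is involutive and whose curvature is central.
\end{abstract}
\maketitle

\section{Introduction}
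The noncommutative torus shows that a Riemannian geometry can survive when its functions cease to commute. Connes and Landi \cite{cl}, using Rieffel's product \cite{rie}, extended this example to manifolds on which a torus acts by isometries. In their construction the symmetry is an input. Algebras of functions can be deformed without any symmetry \cite{kon}, so one would like to know whether there are other noncommutative geometries near the commutative ones.

Hawkins \cite{haw1,haw2} answered this to first order in the deformation parameter $\hbar$. He derived differential equations relating the metric to the Poisson bivector and solved them on compact manifolds. The bivector must be a constant combination of local commuting Killing vectors, just as it is for a Connes--Landi deformation.

A Poisson bivector is very far from determining a deformation, and the first order theorem cannot simply be iterated. A correction of order $\hbar^k$ is at first subject only to linear equations. The nonlinear conditions on it appear at order $\hbar^{2k}$, mixed with all the intervening terms. It has thus remained possible that the symmetry is broken at higher order, or that commutation relations of a different kind are switched on there.

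The main result of this paper, Theorem~\ref{main}, is that neither happens. \emph{Every formal deformation of the differential forms, metric and integral of a compact Riemannian manifold is isomorphic to a Connes--Landi twist.} The two terms are made precise in Definitions~\ref{def} and \ref{CL}. In particular, behind every such noncommutative geometry there is a commutative one with the same Laplacian.

The proof takes place in the noncommutative algebra and does not use the first order classification. In Section~\ref{connections}, I construct a bimodule connection on $1$-forms. In Section~\ref{integration}, I use the trace to show that a first order operator which is linear on one side is linear on both. This makes the $1$-forms into a braided object. Section~\ref{braiding} is the heart of the argument: $K$-theory and a matrix inequality force the braiding to be a symmetry. Section~\ref{curvature} gives the Levi-Civita connection. In Section~\ref{frames}, I build a noncommutative frame bundle and recover from it a commutative geometry, of which the given one is a Drinfeld twist. In Section~\ref{twists}, compactness is used to make the twist abelian. The last sections concern spectral triples and examples.

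\subsection{Notation}
Throughout, $M$ is a compact, connected, oriented Riemannian manifold of dimension $n\geq2$, with volume form $\epsilon$, universal cover $\Mt$ and fundamental group $\Gamma$. Functions and forms are complex unless stated otherwise.

All constructions are linear over $\C[[\hbar]]$ and $\hbar$-adically completed, and $\hbar$ is real. A \emph{formal} object is a power series in $\hbar$. Its \emph{limit}, written with a subscript $0$, is its constant term, and its \emph{leading term} is its first nonzero coefficient. A submodule is \emph{saturated} if it contains $x$ whenever it contains $\hbar x$. Subscripts such as those in $g_{23}$ indicate the tensor factors on which a map acts. The flip of two classical tensor factors is $\flip$. Repeated indices are summed.

\subsection{Deformations and Previous Results}
\begin{definition}\label{def}
A \emph{formal deformation} of $M$ consists of the following.
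\begin{enumerate}
\item A unital differential graded $*$-algebra structure on $\Om^*=\Omega^*(M)[[\hbar]]$. The product, differential and involution are formal (bi)differential operators whose limits are $\wedge$, $d$ and complex conjugation. I write $\A=\Om^0$ and $\E=\Om^1$.
\item A bimodule map $g:\E\ot_\A\E\to\A$, whose limit is the metric pairing, such that $g(\alpha,\beta)^*=g(\beta^*,\alpha^*)$.
\item A trace $\tau:\A\to\C[[\hbar]]$, given by integration against a formal $n$-form with limit $\epsilon$, such that $\tau g(\alpha,\beta)=\tau g(\beta,\alpha)$.
\end{enumerate}
An \emph{isomorphism} is a formal differential operator, with limit the identity, that intertwines the structures in (1) and (2).
\end{definition}

These are the three structures considered in \cite{haw2}. At first order they give Hawkins' conditions: the metric contravariant connection is flat, its metacurvature vanishes, and $d(\pi\lrcorner\epsilon)=0$. The equation in (3) only expresses the symmetry of the metric. It can always be arranged by replacing $\tau$ with its Hermitian part and averaging $g$ with its rotation, defined below.

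Let $g_\hbar$ be a real formal metric whose limit is the metric of $M$, and let $\epsilon_\hbar$ be its volume form. The real formal Killing vectors of $g_\hbar$ on $\Mt$ form a Lie algebra $\g$, free of finite rank over $\R[[\hbar]]$, on which $\Gamma$ acts. A $\Gamma$-invariant element $F\in U\g_\C\ot U\g_\C$ acts on pairs of forms by Lie derivatives, and the formulas
\begin{equation}\label{twisted}
\alpha\star\beta=\wedge\, F(\alpha\ot\beta),\qquad g(\alpha,\beta)=g_\hbar^{-1}F(\alpha\ot\beta)
\end{equation}
make sense on $M$.

\begin{definition}\label{CL}
A \emph{Connes--Landi twist} of $g_\hbar$ is given by \eqref{twisted}, with the usual $d$ and complex conjugation, and with
\[
F=e^{i\Pi},\qquad \Pi=\Pi^{AB}X_A\ot X_B\in\hbar\wedge^2\ab .
\]
Here $\ab\subset\g$ is a $\Gamma$-stable abelian subalgebra and $\Pi$ is $\Gamma$-invariant.
\end{definition}

Killing vectors that exist only on a cover are already needed at first order \cite{haw2}.

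Boucetta and Saassai \cite{bs} studied the local form of Hawkins' equations, and Beggs and Majid \cite{bm1} developed first order Riemannian geometry much further. The all orders results that I know of start from more structure. Levi-Civita connections have been constructed for twists and for braided commutative algebras \cite{web}, for centered bimodules \cite{bgl}, and under algebraic hypotheses on the calculus \cite{mr}. \'Ca\'ci\'c \cite{cac} characterized Connes--Landi deformations among spectral triples that already carry a group action and obey the twisted commutation relation. The point here is to derive the symmetry. I use the language of bimodule connections from \cite{bm2}. The main external tools are formality for Hochschild chains (Lemma~\ref{orientation}), the invariant theory of $O(n)$ (Section~\ref{frames}) and the universal twist of Etingof and Kazhdan (Lemma~\ref{YB}).

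\subsection{Bimodules}
From here through Section~\ref{twists}, a formal deformation is fixed. Tensor products of bimodules are over $\A$.

A \emph{bimodule} will mean the formal sections of a vector bundle, with left and right actions of $\A$ by formal bidifferential operators deforming pointwise multiplication. A \emph{morphism} is a bimodule map. The following facts come from lifting idempotents; see \cite{bw}. A bimodule is finitely generated and projective on each side, and as a one-sided module it is determined by its limit. A one-sided module map is a formal differential operator, and is invertible or surjective if its limit is. Tensor products, direct summands and kernels of surjective morphisms are again bimodules. If a morphism is divisible by $\hbar$, the quotient is a morphism. Exact forms generate $\E$ on either side.

The metric has an inverse $\eta=e^i\ot e_i\in\E\ot\E$, with
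\[
g(\alpha,e^i)e_i=\alpha=e^ig(e_i,\alpha).
\]
These equations imply that $\eta$ commutes with $\A$. Nesting copies of $g$ gives a nondegenerate pairing $\langle\,\cdot\,,\,\cdot\,\rangle$ on $\E^{\ot p}$, with inverse $\eta^{(p)}$. By induction on $p$,
\begin{equation}\label{cyclic}
\tau\langle x,y\rangle=\tau\langle y,x\rangle .
\end{equation}
The pairing is nondegenerate on the kernel of $\wedge:\E^{\ot p}\to\Om^p$, since this is so in the limit. Taking the orthogonal complement, I regard $\Om^p$ as a direct summand of $\E^{\ot p}$ with a nondegenerate pairing. The antilinear map $\dagger$ on $\E^{\ot p}$ applies $*$ to each factor and reverses their order.

Any functional on $\A$ given by integrating a formal differential operator is $a\mapsto\tau(ab)$ for a unique $b$. Hence each morphism $\phi:X\ot Y\to\A$ has a \emph{rotation} $\phi':Y\ot X\to\A$, defined by $\tau(a\,\phi'(y\ot x))=\tau\phi(x\ot ay)$. It is a morphism because $\tau$ is a trace.

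\section{Connections}\label{connections}
\begin{definition}
A formal differential operator $T:X\to Y$ is \emph{first order} if there are morphisms $T_\ell$ and $T_r$ with
\[
T(ax)=aTx+T_\ell(da\ot x),\qquad T(xa)=(Tx)a+T_r(x\ot da).
\]
A \emph{left connection} is a formal differential operator $\nabla:X\to\E\ot X$ with $\nabla(ax)=a\nabla x+da\ot x$. It is a \emph{bimodule connection} if it is first order. In that case I write $\sigma_X:X\ot\E\to\E\ot X$ for $\nabla_r$.
\end{definition}

The limit of $\sigma_X$ is the flip, so $\sigma_X$ is invertible. Left connections always exist, by projectivity. For example, $d$ is a bimodule connection on $\A$, and $d:\E\to\Om^2$ is first order.

\begin{lem}
Let $T:X\to Y$ be first order, where $X$ and $Y$ have nondegenerate pairings. The transpose, defined by $\tau\langle x,T^ty\rangle=\tau\langle Tx,y\rangle$, is first order.
\end{lem}
\begin{proof}
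The trace property gives
\begin{align*}
\tau\langle x,T^t(ay)-aT^ty\rangle&=-\tau\langle T_r(x\ot da),y\rangle,\\
\tau\langle x,T^t(ya)-(T^ty)a\rangle&=-\tau\langle T_\ell(da\ot x),y\rangle .
\end{align*}
The first right hand side is $\tau$ of a morphism applied to $x\ot da\ot y$. After a rotation, the second is $\tau$ of a morphism applied to $x\ot y\ot da$. Any morphism $X\ot W\to\A$ has the form $\langle x,\psi(w)\rangle$ for a morphism $\psi:W\to X$.
\end{proof}

Constant multiples of $d^t$ thus give first order operators $\dv:\Om^p\to\Om^{p-1}$, for $p=1,2$, whose limits are the classical divergences. For $p=1$, the formulas in the proof and \eqref{cyclic} give
\begin{equation}\label{div}
\dv(a\alpha)=a\dv\alpha+g(da,\alpha),\qquad \dv(\alpha a)=(\dv\alpha)a+g(\alpha,da).
\end{equation}

\begin{thm}
There is a bimodule connection on $\E$.
\end{thm}
\begin{proof}
For classical $1$-forms, the Koszul formula can be written as
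\[
2\nabla_\alpha\beta=d\,g(\alpha,\beta)+\dv(\alpha\wedge\beta)+\alpha\lrcorner d\beta+\beta\lrcorner d\alpha-(\dv\alpha)\beta+\alpha\dv\beta .
\]
Define $2K(\alpha,\beta)$ by the right hand side in the deformed calculus. Here $\alpha\lrcorner d\beta$ means $g_{12}(\alpha\ot d\beta)$ and $\beta\lrcorner d\alpha$ means $-g_{23}(d\alpha\ot\beta)$, with $\Om^2\subset\E\ot\E$ normalized to give the usual limits. Each term is composed of morphisms and one first order operator. So there are morphisms $K_1,K_2,K_3:\E^{\ot3}\to\E$ with
\begin{align*}
K(a\alpha,\beta)&=aK(\alpha,\beta)+K_1(da\ot\alpha\ot\beta),\\
K(\alpha,a\beta)&=K(\alpha a,\beta)+K_2(\alpha\ot da\ot\beta),\\
K(\alpha,\beta a)&=K(\alpha,\beta)a+K_3(\alpha\ot\beta\ot da).
\end{align*}
The limit of $K$ is $\nabla_\alpha\beta$. Therefore $K_1$ is divisible by $\hbar$, and the morphism $\kappa=(1\ot K_3)(\eta\ot1)$ of $\E\ot\E$ has limit $\flip$.

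Let $\nabla$ be any left connection on $\E$. Then $K(\alpha,\beta)-K_1(\nabla\alpha\ot\beta)$ is left linear in $\alpha$, so
\[
T\beta=e^i\ot\bigl(K(e_i,\beta)-K_1(\nabla e_i\ot\beta)\bigr)
\]
is well defined. Using $a\eta=\eta a$, we find
\begin{align*}
T(\beta a)-(T\beta)a&=\kappa(\beta\ot da),\\
T(a\beta)-aT\beta&=e^i\ot K_2(e_i\ot da\ot\beta)\\
&\qquad+e^i\ot K_1\bigl((\nabla(e_ia)-(\nabla e_i)a)\ot\beta\bigr).
\end{align*}
By the first equation, $\nabla'\alpha=(\kappa^{-1}T\alpha^*)^\dagger$ is again a left connection.

Say that $\nabla$ is first order modulo $\hbar^k$ if, for some morphism $\sigma$, the right Leibniz rule holds modulo $\hbar^k$. This is vacuous for $k=0$. As $\hbar$ divides $K_1$, the second equation shows that $\nabla'$ is then first order modulo $\hbar^{k+1}$. For the same reason, $\nabla\mapsto\nabla'$ is an $\hbar$-adic contraction. Its fixed point is first order modulo every power of $\hbar$. The corresponding morphisms $\sigma$ converge, because exact forms generate $\E$.
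\end{proof}

Fix such a connection and write $\sigma=\sigma_\E$. Tensor powers of $\E$ carry the bimodule connections
\[
\nabla(x\ot y)=\nabla x\ot y+(\sigma_X\ot1)(x\ot\nabla y).
\]
Writing $\sigma_j$ for $\sigma$ in the factors $j$ and $j+1$, we have $\sigma_{\E^{\ot p}}=\sigma_1\sigma_2\cdots\sigma_p$.

\section{Integration}\label{integration}
The trace provides an orientation in the sense of Hochschild homology. Hochschild $p$-chains here are formal series of $\infty$-jets along the diagonal of $M^{p+1}$. I write them as sums of tensors. This is harmless, since modulo any power of $\hbar$ the operators involved see only a finite jet. The second part of the next lemma is a smooth counterpart of a theorem of Dolgushev \cite{dol2}.

\begin{lem}\label{orientation}
There is an invertible morphism $w:\Om^n\to\A$ with $w_0(\epsilon)=1$. There is a Hochschild $n$-cycle $c=\sum a_0\ot\dots\ot a_n$ of $\A$ such that $\sum a_0\,da_1\wedge\dots\wedge da_n$ has limit $\epsilon$.
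\end{lem}
\begin{proof}
The element $\epsilon$ generates $\Om^n$ freely on either side, so $\epsilon a=\varphi(a)\epsilon$ for an automorphism $\varphi$ with limit $1$. Up to a constant, $\langle\epsilon,\epsilon\rangle$ is an exponential $e^b$ in $\A$, with $b\in\hbar\A$. Moving $a$ through the pairing gives $\varphi^2=\Ad e^b$. Square roots with limit $1$ are unique, so $\varphi=\Ad e^{b/2}$. Thus $e^{-b/2}\epsilon$ is a central generator, and this gives $w$.

By \cite{kon}, the product of $\A$ is equivalent to the one associated with a formal Poisson structure $\pi_\hbar$. By the formality theorem for chains \cite{sho,dol1} (see also \cite[\S1.2]{cfw}), there is a quasi-isomorphism $\mathcal V$ from the Hochschild chains of $\A$ to $\Omega^*(M)[[\hbar]]$ with the Poisson boundary $[\pi_\hbar\lrcorner\,,d]$. It is given by differential operators, and its limit induces the Hochschild--Kostant--Rosenberg map.

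In degree $0$, $\mathcal V$ is invertible, so $\tau(a)=\int\mathcal V(a)\,\epsilon'$ for a formal $n$-form $\epsilon'$ with limit $\epsilon$. Since $\tau$ vanishes on Hochschild boundaries, $\epsilon'$ integrates every Poisson bracket to zero. This says that $d(\pi_\hbar\lrcorner\epsilon')=0$, so $\epsilon'$ is a Poisson $n$-cycle. There are no boundaries in degree $n$, so $\epsilon'$ is the image of a Hochschild cycle. Rescale this by a constant to get $c$.
\end{proof}

\begin{thm}\label{key}
If $T:\E^{\ot p}\to\E^{\ot q}$ is first order and left linear, then it is a morphism.
\end{thm}
\begin{proof}
Suppose that $T_r\neq0$, and let $t=(1\ot T)\eta^{(p)}$. Since $\eta^{(p)}$ is central,
\[
[a,t]=(1\ot T_r)(\eta^{(p)}\ot da)=\hbar^mY(da)
\]
for some $m$ and some morphism $Y:\E\to\E^{\ot(p+q)}$ with $Y_0\ne0$. The formula $Y^+(x)=\langle x,Y(e^{i*})^\dagger\rangle e_i$ defines a morphism whose limit is the Hermitian adjoint of $Y_0$. Put $Q=Y^+Y$ and $\theta=Y^+t\in\E$. Then
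\[
[a,\theta]=\hbar^mQ(da),
\]
and $\tr Q_0$ is nonnegative and not identically zero.

Consider the cochains
\begin{align*}
\varphi(a_0,\dots,a_n)&=\tau w\bigl(a_0\,Q(da_1)\wedge da_2\wedge\dots\wedge da_n\bigr),\\
\psi(a_0,\dots,a_{n-1})&=\tau w\bigl(a_0\,\theta\wedge da_1\wedge\dots\wedge da_{n-1}\bigr).
\end{align*}
By the Leibniz rule and the trace property, the Hochschild coboundary of $\psi$ is $\hbar^m\varphi$. Therefore $\varphi(c)=0$.

Now take the limit. The tensor $\sum a_0\,da_1\ot\dots\ot da_n$ of the commutative cycle $c_0$ is totally antisymmetric, because $da\ot db+db\ot da$ is, up to sign, the coboundary of the Hessian. So the limit of $\varphi(c)$ is $\frac1n\int_M\tr Q_0\,\epsilon>0$, a contradiction.
\end{proof}

For a morphism $f:X\to Y$ of tensor powers of $\E$, define $\nabla f=\nabla\circ f-(1\ot f)\nabla$.

\begin{cor}\label{natural}
\begin{enumerate}
\item $\nabla f$ is a morphism, and $\sigma_Y(f\ot1)=(1\ot f)\sigma_X$.
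\item $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$, and the center of $\A$ commutes with $\E$.
\item The torsion $\wedge\nabla-d$ is a morphism, and $\wedge\sigma=-\wedge$.
\item $g\sigma=g$.
\item Any two bimodule connections on $\E$ differ by a morphism, and $\dagger\sigma\dagger=\sigma^{-1}$.
\end{enumerate}
\end{cor}
\begin{proof}
The operators $\nabla f$, $\wedge\nabla-d$ and $g\nabla-\dv$ are left linear and first order. Their right symbols are $\sigma_Y(f\ot1)-(1\ot f)\sigma_X$, $\wedge(\sigma+1)$ and, by \eqref{div}, $g\sigma-g$. Theorem~\ref{key} gives (1), (3) and (4). For (2), take $f=\sigma$, and then take $f:\A\to\A$.

The theorem also applies to a difference of bimodule connections, so $\sigma$ does not depend on $\nabla$. Finally, $(\dagger\sigma\dagger)^{-1}\circ\dagger\nabla*$ is a bimodule connection with right symbol $(\dagger\sigma\dagger)^{-1}$.
\end{proof}

\section{Braiding}\label{braiding}
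We now have representations of the braid groups. In this section I show that they factor through the symmetric groups.

For a morphism $f$ from $\E^{\ot m}$ to itself, define the partial traces
\[
t_\ell f=(g\ot1)(1\ot f)(\eta\ot1),\qquad t_rf=(1\ot g)(f\ot1)(1\ot\eta).
\]
These are morphisms of $\E^{\ot(m-1)}$, which for $m=1$ means central elements of $\A$. Their limits are the ordinary partial traces. For $m\geq2$, $t_\ell t_rf=t_rt_\ell f$.

\begin{lem}\label{dimension}
If $f$ is an idempotent morphism of $\E^{\ot m}$ whose limit has rank $r$, then $t_\ell^mf=r$. In particular $g(\eta)=n$.
\end{lem}
\begin{proof}
Let $X$ be the image of $f$ and let $\lambda=t_\ell^mf$. Since $\lambda$ commutes with $\E$, the same construction applied to $f^{\ot j}$ gives $\lambda^j$.

For central $z\in\A$, the functional $\tau(z\,\cdot\,)$ is a trace, so it defines an additive dimension function on projective left modules. By \eqref{cyclic}, the dimension of $X^{\ot j}$ is $\tau(z\lambda^j)$. A left module is determined by its limit, so this dimension is an additive function on $K^0(M)$. The class $[X_0]-r$ is nilpotent in $K^0(M)$. Therefore
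\[
\tau\bigl(z(\lambda-r)^N\bigr)=0
\]
for some $N$ and all central $z$. Take $z=(\lambda^*-r)^N$. If $\lambda-r$ had a leading term $b\neq0$, we would get $\int|b|^{2N}\epsilon=0$.
\end{proof}

By Corollary~\ref{natural}(3), $1+\sigma$ maps $\E\ot\E$ into $\ker\wedge$. It is invertible there, having limit $2$. So there is a projection $\Psi$ onto $\ker\wedge$ which commutes with $\sigma$, and $\sigma=-1$ on the kernel of $\Psi$. Write
\[
\sigma=2\Psi-1+\xi,\qquad \xi=(\sigma-1)\Psi .
\]
Suppose that $\xi\neq0$, with leading term $\hbar^kS$. Then $k\geq1$, $\flip S=S\flip=S$, and
\begin{equation}\label{expand}
\sigma^2=1+2\hbar^kS+O(\hbar^{k+1}),\qquad \sigma^{-1}=2\Psi-1-\xi+\xi^2+O(\hbar^{3k}).
\end{equation}

\begin{lem}
At each point, $S$ is Hermitian and $[S_{12},S_{13}+S_{23}]=0$.
\end{lem}
\begin{proof}
In the braid group, $\sigma_1^2$ commutes with $\sigma_2\sigma_1^2\sigma_2$. The latter is $1+2\hbar^k(S_{13}+S_{23})+O(\hbar^{k+1})$, so the commutator at order $\hbar^{2k}$ gives the second claim.

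Corollary~\ref{natural}(5) gives $\bar S=-S$. It remains to show that the transpose of $S$ is $-S$.

Any morphism $\phi:\E\ot X\to\A$, with $X$ a tensor power of $\E$, can be written as $g(1\ot f)$. Corollary~\ref{natural} gives $\phi\sigma_X=g(f\ot1)$, which is the rotation of $\phi$. For $X=\E^{\ot3}$, four rotations are the identity, so
\[
\phi\,(\sigma_1\sigma_2\sigma_3)^4=\phi .
\]
The full twist $(\sigma_1\sigma_2\sigma_3)^4$ is a product of six conjugates of $\sigma_1^2$, one for each pair of strands. Hence $\phi_0\sum_{i<j}S_{ij}=0$. Take $\phi=g\ot g$. As $g\sigma=g$, the terms $S_{12}$ and $S_{34}$ drop out. The other four terms give
\[
S+S^{T_1}+S^{T_2}+S^T=0,
\]
where $T_1$ and $T_2$ are the partial transposes. So the tensor $S+S^T$ is antisymmetric in its first input and first output. It is also symmetric in its two inputs. Such a tensor vanishes.
\end{proof}

\begin{lem}\label{inequality}
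Let $S$ be a Hermitian operator on $\C^n\ot\C^n$ with $\flip S=S\flip=S$ and $[S_{12},S_{13}+S_{23}]=0$. If $y$ is its partial trace, then $\tr S^2\leq\tr y^2$.
\end{lem}
\begin{proof}
Write $S=\sum_\alpha\lambda_\alpha u_\alpha\ot u_\alpha$, where the $u_\alpha$ are orthonormal Hermitian matrices and the $\lambda_\alpha$ are real and nonzero. Let $\Lambda(u)=\sum_\alpha\lambda_\alpha\tr(uu_\alpha)u_\alpha$. This is the partial trace of $S(1\ot u)$ over the second factor. Computing it instead from $\flip S(1\ot u)$ gives
\[
\Lambda(u)=\sum_\alpha\lambda_\alpha u_\alpha uu_\alpha .
\]
In particular, $y=\sum_\alpha\lambda_\alpha u_\alpha^2$ and $\lambda_\beta=\sum_\alpha\lambda_\alpha\tr(u_\alpha u_\beta u_\alpha u_\beta)$. Therefore
\[
\tr y^2-\tr S^2=\tfrac12\sum_{\alpha,\beta}\lambda_\alpha\lambda_\beta\,\bigl\|[u_\alpha,u_\beta]\bigr\|^2 .
\]
The commutation hypothesis says that $\Lambda$ commutes with each $[u_\alpha,\,\cdot\,]$. So $[u_\alpha,u_\beta]$ lies in both the $\lambda_\alpha$ and the $\lambda_\beta$ eigenspace of $\Lambda$, and vanishes unless $\lambda_\alpha=\lambda_\beta$. Every term of the sum is thus nonnegative.
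\end{proof}

\begin{thm}\label{symmetric}
$\sigma^2=1$.
\end{thm}
\begin{proof}
Corollary~\ref{natural}(1), applied to $\eta:\A\to\E\ot\E$, gives $\sigma_2(\eta\ot1)=\sigma_1^{-1}(1\ot\eta)$. Together with $g\sigma=g$, this shows that
\[
t_\ell\sigma=1=t_r\sigma^{-1}.
\]
Let $u=t_\ell\sigma^{-1}$ and $v=t_r\sigma$ be the other two partial traces. For any morphism $f$ of $\E$ we have $\sigma(f\ot1)=(1\ot f)\sigma$. Applying $t_\ell t_r=t_rt_\ell$ to this gives
\[
t_\ell(vf)=t_rf .
\]
Also $t_ru=t_\ell t_r\sigma^{-1}=n=t_r1$. So $t_\ell(v(u-1))=0$, or
\[
t_\ell(u-1)=-t_\ell\bigl((v-1)(u-1)\bigr).
\]

Suppose that $\xi\neq0$. I compute both sides to order $\hbar^{2k}$. By Lemma~\ref{dimension},
\[
t_\ell^2(2\Psi-1)=n(n+1)-n^2=n=t_\ell^2\sigma ,
\]
so $t_\ell^2\xi=0$ exactly. By \eqref{expand}, the left side is $t_\ell^2\sigma^{-1}-n=\hbar^{2k}\tr S^2+O(\hbar^{2k+1})$. On the right, $v-1=t_r(\sigma-\sigma^{-1})$ and $u-1=t_\ell(\sigma^{-1}-\sigma)$. Modulo $\hbar^{k+1}$ these are $2\hbar^ky$ and $-2\hbar^ky$. Hence, at every point,
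\[
\tr S^2=4\tr y^2 .
\]
With Lemma~\ref{inequality}, this forces $y=0$ and $S=0$. So $\xi=0$.
\end{proof}

The symmetric groups now act on the tensor powers of $\E$. By Corollary~\ref{natural}(1), this symmetry is natural with respect to all morphisms. Any identity among permutations and metric contractions may therefore be used as it is classically.

\section{Curvature}\label{curvature}
\begin{thm}\label{LC}
There is a unique bimodule connection on $\E$ with $\wedge\nabla=d$ and $\nabla g=0$. It satisfies $\nabla\sigma=0$ and $\sigma\circ\dagger\nabla*=\nabla$. Its curvature $R=(1-\sigma_1)\nabla\nabla$ is a morphism.
\end{thm}
\begin{proof}
The torsion is a morphism, so it can be removed by adding a morphism to $\nabla$. Let $\nabla$ be any torsion-free bimodule connection. Then $\sigma\nabla da=\nabla da$, and it follows that $R$ is left linear. On the right,
\begin{align*}
\nabla\nabla(\alpha a)-(\nabla\nabla\alpha)a&=(\sigma_1+1)\sigma_2(\nabla\alpha\ot da)\\
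&\qquad+\sigma_2\sigma_1(\alpha\ot\nabla da)+(\nabla\sigma)(\alpha\ot da).
\end{align*}
The operator $1-\sigma_1$ kills the first term. It kills the second because $(1-\sigma_1)\sigma_2\sigma_1=\sigma_2\sigma_1(1-\sigma_2)$. So $R$ is first order. By Theorem~\ref{key}, it is a morphism and
\begin{equation}\label{dsigma}
(1-\sigma_1)\nabla\sigma=0 .
\end{equation}

Suppose that $\nabla\sigma\neq0$. In a classical orthonormal coframe $\theta^a$, write its leading term as $\theta^a\ot\flip B_a$, where $B_a$ is an endomorphism of $T^*M\ot T^*M$. Differentiating $\sigma^2=1$ gives $\flip B_a\flip=-B_a$. Next differentiate $g_{12}=g_{23}\sigma_1\sigma_2$. The two terms containing $\nabla g$ cancel, by Corollary~\ref{natural}(1) for the morphism $\nabla g$. What remains is
\[
g_{12}\bigl((B_a)_{13}+(B_a)_{23}\bigr)=0 .
\]
So $B_a$ is a skew matrix in its first factor, and hence also in its second. But \eqref{dsigma} says that $B_a$ is symmetric in $a$ and the output index of its second factor. Therefore $B_a=0$, and so $\nabla\sigma=0$.

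Now $g\sigma=g$ shows that the morphism $\nabla g$ is symmetric in its arguments. The classical correction that makes a torsion-free connection metric is built from $\nabla g$ by permutations and contractions. The same formula gives a morphism here, and adding it to $\nabla$ gives the required connection.

Two such connections differ by a morphism. Its leading term vanishes, by the classical uniqueness argument. Finally, $\sigma\circ\dagger\nabla*$ is also torsion-free and metric, so it equals $\nabla$.
\end{proof}

\section{Frames}\label{frames}
\subsection{The Frame Algebra}
The morphisms $\sigma$, $g$ and $\eta$ satisfy the relations of the Brauer category with loop value $n$. The antisymmetrizer on $\E^{\ot(n+1)}$ is an idempotent with limit $0$, so it vanishes. The quotient of the Brauer category by this antisymmetrizer is the category of tensor powers of the representation $V=\C^n$ of $O(n)$; these are the two fundamental theorems of invariant theory \cite{lz}. Passing to direct summands, we get a tensor functor $\Phi$ from representations of $O(n)$ to bimodules, with $\Phi(V)=\E$.

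As usual \cite{ulb}, this functor defines an algebra
\[
\Fr=\bigoplus_{W\text{ irreducible}}\Phi(W)\ot W^*
\]
with an action of $O(n)$, such that $\Phi(W)=(\Fr\ot W)^{O(n)}$. It has no $\hbar$-torsion. Its limit $\Fr_0$ is the algebra of $O(n)$-finite smooth functions on the orthonormal frame bundle $P$ of $M$.

Concretely, each $x\in\E^{\ot p}$ has components $x_I=x_{a_1\dots a_p}\in\Fr$. Tensor products multiply components, $\sigma$ exchanges indices, $g$ contracts them, and $\eta_{ab}=\delta_{ab}$. The map $\dagger$ makes $\Fr$ a $*$-algebra. Since $\wedge\sigma=-\wedge$, we have $\Om^p=\Phi(\wedge^pV)$.

The Levi-Civita connection commutes with $\sigma$, $g$ and $\eta$. So the formula $H_ax_I=(\nabla x)_{aI}$ defines operators on $\Fr$. They are derivations, by the rule for $\nabla(x\ot y)$, and they commute with $*$.

If $x\in\E^{\ot p}$ commutes with $\A$, then it is a morphism $\A\to\E^{\ot p}$. Corollary~\ref{natural}(1) then says that its components are central in $\Fr$. In particular, the components of the curvature are central, and
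\[
[H_a,H_b]\alpha_c=R_{abcd}\alpha_d,\qquad [H_a,H_b]\A=0 .
\]
Applying this derivation to $\eta$ shows that $R_{abcd}$ is skew in $c,d$. A derivation of $\Fr$ is determined by its values on $\A$ and on the components of $1$-forms. So $[H_a,H_b]$ is a combination of the generators of $\mathfrak{so}(n)$ with central coefficients.

Let $E_1,\dots,E_N$ consist of the $H_a$ and a basis of $\mathfrak{so}(n)$, and let $\vv=\C^N$. If $\Ze$ is the center of $\Fr$, then
\begin{equation}\label{structure}
[E_i,E_j]=c_{ij}^kE_k,\qquad c_{ij}^k\in\Ze,\qquad E_i\Ze\subset\Ze .
\end{equation}
The limits of the $E_i$ are the standard parallelism of $P$.

\subsection{Invariant Operators}
For $v\in\vv$, put $E_v=v^iE_i$. Extend $v^k\mapsto E_v^k$ to a linear map $s\mapsto E^s$ on $\Sym\vv$. A \emph{normal form} for a multilinear operator on $\Fr$ is an expression
\[
B(a_1,\dots,a_m)=\sum f\;E^{s_1}a_1\cdots E^{s_m}a_m,\qquad f\in\Fr,
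\]
which is finite modulo each power of $\hbar$. The \emph{symbol} $\sum f\ot s_1\ot\dots\ot s_m$ is determined by $B$, because this is true in the limit. Its homogeneous components are tensors in $\Fr\ot\vv^{\ot r}$.

\begin{lem}
Operators with a normal form are closed under composition and permutation of arguments.
\end{lem}
\begin{proof}
By the Leibniz rule and \eqref{structure}, we only need to be able to reorder factors. So it suffices to find a normal form for $(a,b)\mapsto ba$.

Let $r_a$ be right multiplication by $a$. Call an operator \emph{local} if, for each $k$, all sufficiently long iterated commutators of it with right multiplications vanish modulo $\hbar^k$. We have $[r_a,r_b]=r_{[b,a]}=O(\hbar)$ and $[E_i,r_a]=r_{E_ia}$. Hence $r_a$ and $fE^s$ are local, with bounds independent of $a$ and $f$.

The limit of a local operator is a differential operator on $\Fr_0$ in the algebraic sense. Locally $\Fr_0$ consists of smooth functions on $M$ tensored with polynomials on $O(n)$, so this limit is a finite sum $\sum f_sE^s$. Subtracting, dividing by $\hbar$ and repeating, we get
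\[
ba=\sum_sf_s(a)\,E^sb .
\]
Modulo $\hbar^k$, only a finite set of monomials $s$ occurs, independently of $a$.

Functions in $\Fr_0$ realize every finite jet at every point. By compactness, and then correcting order by order, there are finitely many $b_j,b_j^s\in\Fr$ with $(E^tb_j)b_j^s=\delta^{st}$ for $s,t$ in this finite set. So $f_s(a)=b_jab_j^s$ modulo $\hbar^k$. By the previous paragraph, this has a normal form in $a$.
\end{proof}

Call $B$ \emph{invariant} if it has a normal form, is $\Ze$-linear in each argument, and is equivariant for $O(n)$ and for all the derivations $E_i$. Invariant operators form a saturated module and are closed under composition, permutation and $*$. The product of $\Fr$ is one of them.

\begin{lem}\label{invariant}
An operator with a normal form is invariant if and only if each homogeneous component $T$ of its symbol is $O(n)$-invariant and satisfies:
\begin{enumerate}
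\item For $z\in\Ze$, contracting any index of $T$ with $E_iz$ gives $0$.
\item $E_iT+c_i\cdot T=0$, where the matrix $c_i=(c_{ij}^k)$ acts as a derivation on $\vv^{\ot r}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\iota_z$ denote contraction with $E_iz$ in the first factor $\Sym\vv$, and let $f$ be the symbol. We have
\[
E_v^k(za)-zE_v^ka=\sum_{j\geq1}\binom kjE_v(E_v^{j-1}z)\,E_v^{k-j}a .
\]
So the failure of $z$-linearity in the first argument has symbol $\iota_zf$, plus further contractions of terms $\iota_{z'}f$ with $z'\in\Ze$. This vanishes if (1) holds. Conversely, suppose it vanishes for all $z$. Work modulo a power of $\hbar$, and look at the highest degree in which some $\iota_zf$ is nonzero; the further contractions cannot cancel it. So (1) is equivalent to $\Ze$-linearity, and likewise in the other arguments.

Now assume (1), and expand
\[
[E_i,E_v^k]=\sum_{j=0}^{k-1}E_v^j\circ(v^pc_{ip}^qE_q)\circ E_v^{k-1-j}.
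\]
Moving the coefficients $c$ to the left produces terms with a factor $E_vz$, $z\in\Ze$, and these vanish on $f$. The remaining terms have symbol $c_i\cdot v^k$. Thus the failure of $E_i$-equivariance has symbol $E_if+c_i\cdot f$. The claim about $O(n)$ follows from uniqueness of the symbol.
\end{proof}

The point of this lemma is that its conditions are preserved by \emph{all} permutations of the indices of $T$.

In the limit, the Hochschild differential acts on symbols as the cobar differential $\delta$ of the coalgebra $\Sym\vv$. I use normalized cochains. The cohomology of $\delta$ is $\wedge^*\vv$, and there is a homotopy
\begin{equation}\label{homotopy}
1-\Alt=\delta h+h\delta ,
\end{equation}
where $\Alt$ is the projection onto $\wedge^*\vv$. In each degree, $h$ is a rational combination of permutations of indices; see \cite[\S1]{enr}. By Lemma~\ref{invariant}, $h$ takes invariant operators to invariant operators.

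\subsection{The Commutative Geometry}
A \emph{twist} is an element $F\in U\g_\C\ot U\g_\C$, with limit $1$ and with both counits equal to $1$, whose \emph{defect}
\[
(\Delta\ot1)(F)F_{12}-(1\ot\Delta)(F)F_{23}
\]
vanishes. It is \emph{Hermitian} if $\bar F=F_{21}$.

\begin{thm}\label{drinfeld}
The deformation is isomorphic to one given by \eqref{twisted}, with the usual $d$ and conjugation, for a real formal metric $g_\hbar$ and a $\Gamma$-invariant Hermitian twist $F$.
\end{thm}
\begin{proof}
The first step is to find an invariant product $\mu$ on $\Fr$ that is commutative, associative and real. Start with $\mu(a,b)=\frac12(ab+ba)$, which has all of these properties except associativity. Suppose that the associator of $\mu$ is $\hbar^kA$. Then $A$ is invariant and its limit is a Hochschild cocycle. Because $\mu$ is commutative, $\Alt A=0$ and $A(a,b,c)=-A(c,b,a)$. By \eqref{homotopy}, $A_0=\delta B_0$ for an invariant $B$. The symmetries of $A$ allow us to average $B$ so that it is symmetric and real. Correcting $\mu$ by $\pm\hbar^kB$ makes it associative to one more order, and these corrections converge.

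Next I identify the geometry defined by $\mu$. Its normal form shows that on $\A$ and $\E$ it is built from $\nabla$, tensor products and contractions, so it is a formal bidifferential operator. Thus $(\A,\mu)$ is a real commutative deformation of $C^\infty(M)$. By the Hochschild--Kostant--Rosenberg theorem, a formal differential operator identifies it with $C^\infty(M)[[\hbar]]$, with the pointwise product and conjugation.

The map $d$ has components $H_a$, so it is a derivation for $\mu$. It therefore identifies $\E$ with the ordinary formal $1$-forms. The pairing $\mu(\alpha_a,\beta_a)$ is the inverse of a real formal metric $g_\hbar$. Sending the components of a $1$-form in a $g_\hbar$-orthonormal frame to the $\alpha_a$ defines a homomorphism from the $O(n)$-finite functions on the frame bundle of $g_\hbar$ to $(\Fr,\mu)$. This is an isomorphism, since its limit is. I continue to call this frame bundle $P$. The $H_a$ become the horizontal vector fields of a torsion-free metric connection, which is the Levi-Civita connection of $g_\hbar$. In particular, $\Om^*=(\Fr\ot\wedge^*V)^{O(n)}$ is identified with the de~Rham complex.

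It remains to describe the original product in these terms. Normal forms written with $\mu$ are normal forms in the previous sense. They give all of them, by successive approximation, because the two products have the same limit. So the original product has a symbol with respect to $\mu$. The proof of Lemma~\ref{invariant} applies unchanged to $\mu$, with the same $\Ze$.

Let $T$ be a homogeneous component of this symbol. Using the frame $E_i$, regard it as an $O(n)$-invariant tensor field on $P$. Condition (2) says that $\Lie_{E_i}T=0$. In other words, $T$ is parallel for the connection $\widetilde\nabla_{E_i}=\Lie_{E_i}$ on the bundle $TP/O(n)$ over $M$. This is the connection used in \cite{haw2}, whose parallel sections are the lifts of Killing vectors. Its curvature is $X\mapsto-X(c_{ij}^k)E_k$.

At each point, take the saturated span of all contractions of $T$ with covectors in all but one index. These submodules are carried into each other by parallel transport. By (1), the curvature vanishes on them. So their parallel transport depends only on the homotopy class of the path, and their elements extend to Killing vectors on $\Mt$. Hence $T\in(\g_\C^{\ot r})^\Gamma$.

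If $X=x^iE_i$ is the lift of a Killing vector, then $[E_p,X]=0$ gives
\begin{equation}\label{killing}
E_px^k=-c_{pq}^kx^q .
\end{equation}
So $Xx^k=0$, and $X^m=x^{i_1}\cdots x^{i_m}E_{i_1}\cdots E_{i_m}$. The original product is therefore $\mu\circ F$, where $F$ is obtained from the symbol by Poincar\'e--Birkhoff--Witt symmetrization. Tensor powers of $U\g_\C$ act faithfully as multidifferential operators on the frame bundle of $\Mt$. So associativity, the unit and the involution of $\Fr$ make $F$ a Hermitian twist. Taking components gives \eqref{twisted}.
\end{proof}

\section{Twists}\label{twists}
\subsection{The Yang--Baxter Equation}
A \emph{gauge transformation} replaces $F$ by $\Delta(u)^{-1}F(u\ot u)$, where $u\in U\g_\C$ has limit $1$ and counit $1$. If $u$ is real and $\Gamma$-invariant, then it acts on forms as an isomorphism between the two deformations. For antisymmetric $r$, write
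\[
\CYB(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].
\]

The correspondence between twists and solutions of $\CYB(r)=0$ is due to Drinfeld \cite{dri}. I need it in a real, equivariant form over $\R[[\hbar]]$, and will deduce that from the following result \cite{ek,enr}. There is a \emph{universal twist}
\[
J(r)=1+r+J_2(r)+J_3(r)+\cdots .
\]
Here $J_p(r)$ is a fixed rational combination of terms obtained by multiplying the $2p$ tensor factors of $r^{\ot p}$ into two words. The twist identities follow formally from the Lie algebra axioms and $\CYB(r)=0$, so they hold over any commutative $\mathbb Q$-algebra. (This is the Etingof--Kazhdan twist in the case where the symmetric part of $r$ is zero, inverted and rescaled.)

\begin{lem}\label{YB}
The universal twist can be chosen so that $J(-r)_{21}=J(r)$. Every $\Gamma$-invariant Hermitian twist is then related, by a real $\Gamma$-invariant gauge transformation, to $J(i\Pi)$ for a real $\Gamma$-invariant $\Pi\in\hbar\wedge^2\g$ with $\CYB(\Pi)=0$.
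\end{lem}
\begin{proof}
First take any universal twist $J$ and any twist $F$. Suppose that $r\in\hbar\wedge^2\g_\C$ satisfies
\[
F-J(r)=\hbar^kC,\qquad \CYB(r)=O(\hbar^k).
\]
This holds for $k=1$ with $r=0$. For $k\geq2$, $r/\hbar$ solves the Yang--Baxter equation over $\C[\hbar]/\hbar^{k-2}$, so the part of degree $p$ in the defect of $J(r)$ is $O(\hbar^{k-2+p})$. Modulo $\hbar^{k+1}$, the defect of $F$ thus consists of the quadratic part and $\pm\hbar^k\delta C$. The quadratic part is
\[
(r_{13}+r_{23})r_{12}-(r_{12}+r_{13})r_{23}\pm\delta J_2(r),
\]
and its antisymmetrization is $-\frac23\CYB(r)$. Coboundaries antisymmetrize to zero. Therefore $\CYB(r)=O(\hbar^{k+1})$. The quadratic part is then also $O(\hbar^{k+1})$, so $\delta C=O(\hbar)$.

Identify $U\g_\C$ with $\Sym\g_\C$ as a coalgebra. By \eqref{homotopy}, $C=\Alt C+\delta hC$ modulo $\hbar$. Add $\hbar^k\Alt C$ to $r$, and gauge transform $F$ by $1\pm\hbar^khC$. This advances $k$ by one. In the limit, $F$ is gauge equivalent to $J(r)$ with $\CYB(r)=0$.

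Every step is given by universal formulas, so $\Gamma$-invariance is preserved. If $J(-r)_{21}=J(r)$, $F$ is Hermitian and $r$ is imaginary, then $C$ is Hermitian. In that case $\Alt C$ is imaginary and $hC$ can be replaced by its real part. This proves the second claim, given the first.

For the first claim, let $J^\sharp(r)=J(-r)_{21}$. This is another universal twist. Suppose that it first differs from $J$ in degree $p$. Run the same induction with $F=J^\sharp$, using the degree in $r$ in place of the order in $\hbar$. It gives a universal gauge transformation $1+u_p+\cdots$ taking $J(\rho(r))$ to $J^\sharp(r)$. Here $\rho(r)=r+\rho_p(r)+\cdots$ is a universal substitution that takes solutions to solutions.

In each degree, the iterates $\rho^s$ are polynomial in $s$. So $\rho^{1/2}$ is defined, and also takes solutions to solutions. Gauge transform $J(\rho^{1/2}(r))$ by $1+\frac12u_p$. The result is a universal twist that agrees with $J$ below degree $p$, and whose term of degree $p$ is $\frac12(J_p+J_p^\sharp)$. Repeat this for increasing $p$.
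\end{proof}

\subsection{Global Structure}
The next proof ends with a formal version of a principle used throughout \cite{haw2}: a bounded polynomial is constant. The polynomiality reflects the completeness of the affine structure on a unimodular symplectic Lie group \cite{lm}.

\begin{lem}\label{abelian}
If $\Pi\in\wedge^2\g$ is real and $\Gamma$-invariant and $\CYB(\Pi)=0$, then $\Pi\in\wedge^2\ab$ for a $\Gamma$-stable abelian subalgebra $\ab$.
\end{lem}
\begin{proof}
Let $\h$ be the smallest saturated submodule with $\Pi\in\wedge^2\h$. It is $\Gamma$-stable. In a basis $X_A$ of $\h$, the matrix $\Pi^{AB}$ is invertible over $\R((\hbar))$. The Yang--Baxter equation shows that $\h$ is a subalgebra. Contracting that equation with $\Pi^{-1}$ gives
\begin{equation}\label{modular}
\Pi^{AB}[X_A,X_B]=-2\Pi^{AB}\chi_BX_A,\qquad \chi_B=\tr_\h\operatorname{ad}X_B .
\end{equation}

Lift the $X_A$ to the frame bundle of $\Mt$, and write $X_A=x_A^iE_i$. They preserve the volume form dual to the frame $E_i$, and by \eqref{killing},
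\[
X_Ax_B^k=[X_A,X_B]^k=-c_{pq}^kx_A^px_B^q .
\]
The Gram matrix $G_{AB}=x_A^ix_B^i$ has a positive definite limit. This is because $\h$ is saturated and a Killing vector is determined by its lift at one point. The vector field $G^{AB}\chi_AX_B$ is $\Gamma$-invariant, so it descends to the compact manifold $P$. From the formula above, $X_BG^{AB}=G^{AB}\chi_B$, so the divergence of this vector field is $G^{AB}\chi_A\chi_B$. Its integral vanishes, and therefore the leading term of $\chi$ does too. So $\chi=0$, and both sides of \eqref{modular} vanish.

Now fix an index $k$, and define
\[
\varpi^{ij}=\Pi^{AB}x_A^ix_B^j,\qquad Y=\Pi^{AB}x_A^kX_B,\qquad L=\varpi c^k,
\]
where $c^k$ is the matrix $(c_{pq}^k)$. These are real and descend to $P$. By \eqref{modular}, $\dv Y=0$ and $\tr L=0$. Killing vectors preserve the structure functions, so $Yc^k=0$. The derivative $Y\varpi^{ij}$ consists of two of the three terms of $\CYB(\Pi)^{kij}$, so it is minus the third:
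\[
Y\varpi^{ij}=-\Pi^{AB}\Pi^{CD}[X_A,X_C]^kx_B^ix_D^j=-(\varpi c^k\varpi)^{ij}.
\]
Hence $YL=-L^2$ and $Y\tr L^m=-m\tr L^{m+1}$. All these traces vanish, so $L^N=0$. It follows that
\[
Y^N\varpi=(-1)^NN!\,L^N\varpi=0 .
\]
For a real formal function $f$ on $P$ and $m\geq1$,
\[
\int_P(Y^mf)^2=-\int_P(Y^{m-1}f)(Y^{m+1}f).
\]
So $Y^{m+1}f=0$ implies $Y^mf=0$. Descending from $N$, we get $Y\varpi=0$. This holds for each $k$, and $\Pi^{AB}$ is invertible, so $[X_A,X_C]=0$. Take $\ab=\h$.
\end{proof}

\begin{thm}\label{main}
Every formal deformation of a compact, connected, oriented Riemannian manifold is isomorphic to a Connes--Landi twist of a real formal metric $g_\hbar$. The trace becomes $\tau(a)=\int_M(z\star a)\,\epsilon_\hbar$ for a central element $z$. Conversely, every Connes--Landi twist is a formal deformation, with trace $\int_Ma\,\epsilon_\hbar$.
\end{thm}
\begin{proof}
By Theorem~\ref{drinfeld} and Lemmas~\ref{YB} and \ref{abelian}, the deformation is given by $F=J(i\Pi')$, with $\Pi'\in\hbar\wedge^2\ab$ and $\ab$ abelian. So $F$ lies in the commutative algebra $U\ab_\C\ot U\ab_\C$. There the twist equation says that $\log F$ is a $\delta$-cocycle, and it is Hermitian and $\Gamma$-invariant. By \eqref{homotopy}, $\log F=i\Pi+\delta u$ with $\Pi$ and $u$ real and invariant. Gauge transforming by $e^{\pm u}$ gives $F=e^{i\Pi}$.

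For the converse, $e^{i\Pi}$ is a Hermitian twist, and Lie derivatives along Killing vectors commute with $d$ and preserve $g_\hbar$. This gives (1) and (2) of Definition~\ref{def}. Let $\alpha$ and $\beta$ be two functions or two $1$-forms, let $(\,\cdot\,,\,\cdot\,)$ be their $g_\hbar$ pairing, and write $\Pi^{m}(\alpha\ot\beta)=\sum\alpha'\ot\beta'$. The vector field $\sum\Pi^{AB}(\alpha',\Lie_{X_B}\beta')X_A$ descends to $M$. Since $\Pi^{AB}\Lie_{X_A}\Lie_{X_B}=0$, its divergence is the pairing applied to $\Pi^{m+1}(\alpha\ot\beta)$. So the twisted and untwisted pairings have the same integral, which gives (3).

Finally, any $\tau$ as in Definition~\ref{def} is $\int(z\star\,\cdot\,)\,\epsilon_\hbar$ for a unique $z$, and it is a trace only if $z$ is central.
\end{proof}

\begin{cor}
The Laplacian $g\nabla d$ of any formal deformation is conjugate, by a formal differential operator, to the Laplace--Beltrami operator of an ordinary formal metric.
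\end{cor}
\begin{proof}
It is $H_aH_a$ on $\A$, which the proof of Theorem~\ref{drinfeld} identifies with the Laplacian of $g_\hbar$.
\end{proof}

\section{Spectral Triples}
The metric in Definition~\ref{def} need not be given separately if there is a Dirac operator.

Let $\A$ be a differential star product with involution and with a Hermitian trace $\tau$ deforming $\int\cdot\,\epsilon$. Let $\mathcal H$ be a bimodule deforming the sections of a Hermitian Clifford module. Assume that it has a right $\A$-valued inner product, deforming the classical one, for which the left action is a $*$-representation. Let $D$ be a formal differential operator on $\mathcal H$ whose limit is of Dirac type, and which is symmetric for the scalar product obtained by applying $\tau$. Assume the first order condition, that $da=-i[D,a]$ commutes with the right action.

\begin{cor}
Suppose, as in \cite{haw2}, that Connes' differential forms $\Omega_D^*(\A)$ are a deformation of $\Omega^*(M)$, in the sense of Definition~\ref{def}(1). Then $\A$ and $\Omega_D^*(\A)$ are those of a Connes--Landi twist.
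\end{cor}
\begin{proof}
The $1$-forms are endomorphisms of the projective right module $\mathcal H$. Let $\operatorname{Tr}$ be the trace on such endomorphisms induced by $\tau$, divided by the rank of $\mathcal H$. Define $g$ by
\[
\tau\bigl(a\,g(\alpha,\beta)\bigr)=\operatorname{Tr}(a\alpha\beta).
\]
This is a Hermitian bimodule map, and $\tau g(\alpha,\beta)=\tau g(\beta,\alpha)$, because $\operatorname{Tr}$ is a Hermitian trace. Its limit is the metric, by the Clifford relation. Theorem~\ref{main} applies.
\end{proof}

\section{Examples}
\subsection{Symplectic Manifolds}
Suppose that the leading term of the commutator is a nondegenerate bivector. Then $\ab$ spans the tangent space at every point. Locally $g_\hbar$ has a frame of commuting Killing vectors, so it is flat. Thus a noncommutative torus with a nondegenerate Poisson structure cannot acquire curvature at any order, as long as its metric remains a bimodule map.

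\subsection{Later Orders}
On $T^2\times S^2$, let $\partial_x$ and $\partial_y$ be translations and let $\partial_\phi$ be a rotation. The bivectors
\[
\Pi=\hbar\,\partial_x\wedge\partial_y+\hbar^k\partial_x\wedge\partial_\phi,\qquad k\geq2,
\]
give deformations with the same Poisson structure. New noncommutativity can therefore appear at any order. Theorem~\ref{main} says that it always lies along symmetries which commute with the earlier ones.

The trace is essential for this. The Podle\'s sphere has a two dimensional calculus with a bimodule metric \cite{ds,bm2}. Its product with a noncommutative torus, at $q=e^{\hbar^k}$, satisfies all of Hawkins' first order conditions when $k\geq2$. It has no trace deforming the integral, and its braiding has eigenvalues $q^{\pm2}$.

\section{Conclusions}
For compact Riemannian manifolds, the first order rigidity found by Hawkins is exact. Deforming forms, metric and integral together leaves only the freedom to vary the classical metric and to twist it along commuting isometries.

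The theorem is about formal power series. For an actual family of geometries with an asymptotic expansion of the kind in Definition~\ref{def}, it describes the family only up to terms that vanish faster than every power of $\hbar$. I have not addressed whether such a family must be a twist for small nonzero $\hbar$. The inequality behind Theorem~\ref{symmetric} leaves a margin of a factor of $4$, which suggests that this step, at least, has a nonperturbative version.

Compactness and positivity were used in Theorem~\ref{key}, in Section~\ref{braiding} and in Lemma~\ref{abelian}. The example on $\R^3$ at the end of \cite{haw2} shows that the conclusion changes without compactness. The Lorentzian case is not covered by these arguments.

\end{document}
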